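\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\eps}{\varepsilon}

\title[Knots in a spatial graph up to concordance]{Three graphs control the knots in a spatial graph up to concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57M15, Secondary 05C10, 05C83, 57K10}
\keywords{spatial graphs, intrinsically knotted, slice knot, Arf invariant}

\begin{document}

\begin{abstract}
We determine, for every graph, which concordance classes of knots can occur together as the cycles of a spatial embedding. The only restrictions are three known relations, carried by the $K_5$, $K_{3,3}$, and $D_4$ minors. In particular, we characterize the graphs that have an embedding in which every cycle is a slice knot.
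\end{abstract}

\maketitle

\section*{Introduction}

A graph is \dfn{intrinsically knotted} (IK) if each of its embeddings in $S^3$ has a knotted cycle. Conway and Gordon~\cite{cg} gave the first example, $K_7$. By the Graph Minor Theorem~\cite{rs} the list of minor minimal IK graphs is finite. Goldberg, Mattman, and Naimi~\cite{gmn} added 222 graphs to that list, and Mattman and Pavelescu~\cite{mp} have recently proposed a list of 3028. There is still no bound on its length and no explicit algorithm that decides whether a graph is IK.

All of these examples are detected by the Arf invariant, the mod~2 reduction of the second coefficient $a_2$ of the Conway polynomial. The usual tool is a relation among the cycles of a multigraph called $D_4$, and the program of Miller and Naimi~\cite{mn} searches for embeddings that escape this relation. Foisy has asked whether a graph with such an embedding always has a knotless one (see \cite[Question~1]{mp} and \cite[Question~1]{na}). One difficulty is that larger graphs might carry relations that nobody has found yet. We show that, for $a_2$ and for all concordance invariants, they do not. Everything follows from the $D_4$ relation and two similar relations for $K_5$ and $K_{3,3}$.

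We need some terminology. Graphs are finite and loopless, and may have parallel edges. A cycle with two edges is a \dfn{digon}, and $\Cyc(G)$ is the set of all cycles of $G$. A \dfn{model} of a graph $M$ in $G$ consists of disjoint trees in $G$, one for each vertex of $M$, and distinct edges joining these trees, one for each edge of $M$. We also allow internally disjoint paths in place of the edges, since their interiors can be absorbed into the trees. Each cycle of $M$ \dfn{lifts} to a unique cycle of the model. Given an embedding of $G$, shrinking the trees produces an embedding of $M$ in which each cycle has the knot type of its lift.

The graph $D_4$ is a 4-cycle with every edge doubled. Its digons, in cyclic order, are $C_i=\{e_{2i-1},e_{2i}\}$ for $i=1,\dots,4$. We call a model of $K_5$, $K_{3,3}$, or $D_4$ \dfn{basic}. In $K_5$ and $K_{3,3}$, give the Hamiltonian cycles weight $1$ and the 4-cycles weight $-1$. In $D_4$, give the 4-cycle $e_ie_je_ke_l$ weight $(-1)^{i+j+k+l}$. All other cycles have weight zero. If $M$ is a basic model and $F$ is a function from $\Cyc(G)$ to an abelian group, let $\alpha_M(F)$ be the weighted sum of the values of $F$ on the lifted cycles.

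An embedding of $K_5$ or $K_{3,3}$ has a \dfn{Simon invariant} $\mathcal L$. This is an odd integer that, like a linking number, is a signed count of crossings between disjoint edges (see \cite{ni}). For an embedding $f$ of $G$ and a basic model $M$, put
\[
\beta_M(f)=
\begin{cases}
(\mathcal L^2-1)/8 & \text{for a model of $K_5$ or $K_{3,3}$,}\\
\lk(C_1,C_3)\,\lk(C_2,C_4) & \text{for a model of $D_4$.}
\end{cases}
\]
The embedding is \dfn{$D_4$-less} if $\beta_M(f)$ is even for every model of $D_4$. Write $a_2\circ f$ for the function $\gamma\mapsto a_2(f(\gamma))$. The three relations are due to Motohashi and Taniyama and to Taniyama and Yasuhara. Foisy found the $D_4$ relation mod~2 independently.

\begin{lemma}\label{lemBasic}
\cite{mt,ty,f}
For every basic model $M$, $\alpha_M(a_2\circ f)=\pm\beta_M(f)$.
\end{lemma}

Our main theorem is a converse.

\begin{theorem}\label{thmConc}
Let $G$ be a graph. Orient each cycle $\gamma$ and choose an oriented knot $J_\gamma$ for it. Then $G$ has an embedding in which every $\gamma$ is concordant to $J_\gamma$ if and only if $G$ has an embedding $f$ with
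\[
\alpha_M\bigl(\gamma\mapsto\Arf(J_\gamma)\bigr)\equiv\beta_M(f)\pmod 2
\]
for every basic model $M$.
\end{theorem}

The right side involves only linking numbers and Simon invariants, and we will see that the condition is a finite system of congruences. Taking every $J_\gamma$ trivial answers the question ``Which graphs are IK?'' up to concordance.

\begin{theorem}\label{thmSlice}
The following are equivalent for a graph $G$.
\begin{enumerate}
\item $G$ has an embedding in which every cycle is a ribbon knot.
\item $G$ has an embedding in which every cycle is a slice knot.
\item $G$ has an embedding in which every cycle has Arf invariant zero.
\item $G$ has a $D_4$-less embedding in which every model of $K_5$ or $K_{3,3}$ has Simon invariant $\pm1$ mod $8$.
\end{enumerate}
\end{theorem}

There is also an integral statement. A \dfn{Borromean move} replaces three parallel strands of an embedding by the commutator $[A_{12},A_{13}]^{\pm1}$ of two standard generators of the pure braid group. It is a form of the delta move, and we call embeddings related by such moves and isotopy \dfn{delta equivalent}.

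\begin{theorem}\label{thmInt}
Let $f$ be an embedding of $G$ and let $F\colon\Cyc(G)\to\Z$. Some embedding $f'$ delta equivalent to $f$ has $a_2\circ f'=F$ if and only if $\alpha_M(F)=\alpha_M(a_2\circ f)$ for every basic model $M$. In particular, $G$ has an embedding in which $a_2$ vanishes on all cycles if and only if it has one in which every $\beta_M$ vanishes.
\end{theorem}

Identities of Conway--Gordon type express a weighted sum of the values of $a_2$ as a constant or in terms of linking numbers. They have been found one family at a time \cite{cg,ni,nt,hn,mni}. We can now describe all of them.

\begin{cor}\label{corCG}
Let $R$ be $\Z$ or $\Z/m$, and let $\omega\colon\Cyc(G)\to R$. If the sum $\sum_\gamma\omega(\gamma)a_2(f(\gamma))$ depends only on the delta equivalence class of $f$, then $\omega$ is an $R$-linear combination of the weight functions of basic models.
\end{cor}

\begin{cor}\label{corAlg}
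There are explicit algorithms that decide whether a graph has an embedding with all cycles slice, and whether it has an embedding with $a_2=0$ on all cycles.
\end{cor}

The problem of prescribing the knots in a spatial graph goes back to Kinoshita~\cite{ki}. The closest earlier work is that of Taniyama and Yasuhara~\cite{ty}, who solved it up to isotopy for $K_5$ and $K_{3,3}$. We borrow their method of adjusting cycles by Brunnian moves, and combine it with a theorem of Ng~\cite{ng} on ribbon knots. The new ingredient is Proposition~\ref{propMain}, a combinatorial theorem about the cycles of an arbitrary graph. It is a second order counterpart of the fact that pairs of disjoint cycles and Kuratowski subgraphs account for all first order invariants \cite{st} (see also \cite{nth}). Its proof contracts an edge of a 3-connected graph, as in Thomassen's proof of Kuratowski's theorem~\cite{th}, and makes no use of a computer.

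We do not settle Foisy's question. Theorem~\ref{thmSlice} divides it into the two questions below, which are equivalent to parts (b) and (a) of \cite[Question~1]{na}, read mod~2. The first no longer mentions knots.

\begin{ques}
If $G$ has a $D_4$-less embedding, does it have one whose Simon invariants are all $\pm 1$ mod $8$?
\end{ques}

\begin{ques}
If $G$ has an embedding in which every cycle is ribbon, does it have a knotless embedding?
\end{ques}

Section~\ref{secTripod} states Proposition~\ref{propMain}, and Section~\ref{secKnots} derives the results above from it. The last three sections prove the proposition.

\section{Tripod functions}\label{secTripod}

Orient the edges of $G$. Let $\gamma$ be an oriented path or cycle and $p$ an interior point of an edge $g$. We put $\eps_p(\gamma)=\eps_g(\gamma)=1$, $-1$, or $0$ according as $\gamma$ traverses $g$ forwards, backwards, or not at all. For three distinct such points and a cycle $\gamma$, define
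\[
\tau_{pqr}(\gamma)=\eps_p(\gamma)\,\eps_q(\gamma)\,\eps_r(\gamma)\,o(\gamma),
\]
where $o(\gamma)=1$ if $\gamma$ meets the points in the cyclic order $p,q,r$, and $o(\gamma)=-1$ otherwise. This does not depend on the orientation of $\gamma$. When the subscripts are three edges, we mean one point on each.

Fix an abelian group $A$. A \dfn{tripod function} is a linear combination of the $\tau_{pqr}$ with coefficients in $A$. For example, two points on $g$ and one on $h$ give $\pm\eps_g\eps_h$. If a cycle has at most three edges, then three points that cover its edges give its indicator function, up to sign. A function $F\colon\Cyc(G)\to A$ is \dfn{balanced} if $\alpha_M(F)=0$ for every basic model $M$.

The next lemma is essentially in \cite{mt,ty}.

\begin{lemma}\label{lemMove}
A Borromean move on the strands at $p,q,r$ changes $a_2\circ f$ by $\pm\tau_{pqr}$. Such a move is available for every triple and either sign.
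\end{lemma}

\begin{proof}
An isotopy brings short arcs around $p,q,r$ side by side, and we may take their edges to be oriented upwards. The commutator becomes trivial when a strand is deleted, so a cycle that misses one of the points keeps its knot type.

Suppose $\gamma$ contains all three. In the group ring of the pure braid group put $x=A_{12}-1$ and $y=A_{13}-1$. Modulo the cube of the augmentation ideal, $[A_{12},A_{13}]-1\equiv xy-yx$. Since $a_2$ has order two, it vanishes on that cube. Its value on $xy$ or $yx$ is $(\eps_p\eps_q)(\eps_p\eps_r)$ if the chords $pq$ and $pr$ cross, and zero otherwise. The two products differ in the order of the chord ends at $p$. The chords cross in one of them when $\eps_po=1$, and in the other when $\eps_po=-1$. So the change is $\eps_p\eps_q\eps_ro$, up to a sign that is independent of $\gamma$. The inverse commutator gives the other sign.
\end{proof}

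A \dfn{necklace} is a model of the triangle with every edge doubled. Its \dfn{beads} are the lifts of the three digons. The \dfn{third difference} of $F$ on a necklace is the sum of its values on the lifts of the eight triangles, with signs that alternate when an edge is replaced by its parallel edge.

\begin{lemma}\label{lemMinor}
\begin{enumerate}
\item A tripod function can be written without using points on a given edge. Tripod functions restrict to minors and extend from minors.
\item Tripod functions are balanced.
\item On a necklace with beads $B_1,B_2,B_3$, the third difference of $\tau_{pqr}$ is
\[
\pm\det\bigl(\eps_x(B_i)\bigr)_{x\in\{p,q,r\},\;1\le i\le 3},
\]
with a sign independent of $p,q,r$. So, up to sign, the third difference of a tripod function depends only on the beads.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Place a point $p_i$ on each edge at a vertex $v$, closer to $v$ than $q$ and $r$. A cycle through $v$ enters by one of these edges and leaves by another, so $\sum_i\pm\tau_{p_iqr}=0$, with signs given by the directions of the edges. This rule lets us slide points off an edge one at a time. The edge can then be contracted. To restrict to a subgraph, drop the terms with a point outside it. To extend from a minor, use the same points in $G$.

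(2) By (1) it is enough to consider $\tau_{pqr}$ on $K_5$, $K_{3,3}$, and $D_4$. A Borromean move preserves the signed number of crossings between any two edges, and hence linking numbers and Simon invariants. By Lemmas~\ref{lemBasic} and~\ref{lemMove}, $|\alpha_M(a_2\circ f)+n\,\alpha_M(\tau_{pqr})|$ is independent of the integer $n$. Thus $\alpha_M(\tau_{pqr})=0$.

(3) Both sides obey the sliding rule, so we may assume the graph is the doubled triangle. If some digon has none of the points, both sides vanish. Otherwise each digon has one, and both sides are the product of three entries $\eps_x(B_i)$ and the sign of a permutation.
\end{proof}

\begin{prop}\label{propMain}
For every graph $G$ and abelian group $A$, every balanced function $\Cyc(G)\to A$ is a tripod function.
\end{prop}

\section{The knots in an embedding}\label{secKnots}

In this section we assume Proposition~\ref{propMain}.

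\begin{proof}[Proof of Theorem~\ref{thmInt}]
By Lemma~\ref{lemMove}, $f'$ exists exactly when $F-a_2\circ f$ is a tripod function. By Lemma~\ref{lemMinor} and Proposition~\ref{propMain}, this happens exactly when it is balanced. The last statement follows from Lemma~\ref{lemBasic}.
\end{proof}

For concordance we use two facts about finite type invariants. Call two knots \dfn{$n$-equivalent} if all their invariants of order at most $n$, with values in any abelian group, agree. By Goussarov~\cite{go} and Habiro~\cite{ha}, the classes form an abelian group under connected sum, and $n$-equivalence is generated by surgeries along simple tree claspers with $n+2$ leaves. By Ng~\cite[Theorem~4.1]{ng}, for $n\ge2$ the classes of ribbon knots form a subgroup of index two (see also \cite{ct}). This subgroup must be the kernel of the Arf invariant.

\begin{lemma}\label{lemBrunn}
Let $\gamma$ be a cycle with at most $n+2$ edges, and let $J$ be $n$-equivalent to $f(\gamma)$. Then $f$ can be changed so that $\gamma$ becomes $J$ and all other cycles keep their knot types.
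\end{lemma}

\begin{proof}
It is enough to treat one clasper surgery. Slide the leaves along the knot $f(\gamma)$ until every edge of $\gamma$ meets a leaf. The clasper lies in a thin neighborhood of a tree, so by general position it can be made to miss the rest of $f(G)$. Now perform the surgery. Any other cycle omits an edge of $\gamma$ and so misses one of the disk-leaves. The surgery does not change its knot type \cite[Proposition~3.4]{ha}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmConc} and~\ref{thmSlice}]
The congruences are necessary by Lemma~\ref{lemBasic}, since $\Arf$ is a concordance invariant. Conversely, if $f$ satisfies them, then $\gamma\mapsto\Arf(J_\gamma)-\Arf(f(\gamma))$ is a balanced function with values in $\Z/2$. By Proposition~\ref{propMain} and Lemma~\ref{lemMove}, Borromean moves make it zero. Take $n\ge2$ at least as large as the number of edges of $G$. Each $f(\gamma)$ is now $n$-equivalent to the connected sum of $J_\gamma$ and a ribbon knot. Applying Lemma~\ref{lemBrunn} to the cycles in turn proves Theorem~\ref{thmConc}.

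In Theorem~\ref{thmSlice}, the implications $(1)\Rightarrow(2)\Rightarrow(3)$ are standard. Condition (4) says that every $\beta_M$ is even, so $(3)\Rightarrow(4)$ by Lemma~\ref{lemBasic}. The construction just given, with all $J_\gamma$ trivial, shows $(4)\Rightarrow(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corCG}]
Let $A$ be the free $R$-module on $\Cyc(G)$ modulo the weight functions of the basic models. The natural map $F\colon\Cyc(G)\to A$ is balanced, so it is a tripod function. By Lemma~\ref{lemMove}, $\sum\omega(\gamma)\tau_{pqr}(\gamma)=0$ for every triple. Hence $\sum\omega(\gamma)F(\gamma)=0$ in $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corAlg}]
Fix a diagram of $G$. Every embedding is obtained from it by isotopy and crossing changes. Let $x_{gh}$ be the signed number of changes between the edges $g$ and $h$. All integer vectors $x$ occur. Shrinking an edge turns each crossing on it into crossings with the other edges at one of its ends. So the linking numbers and Simon invariants of the basic models are affine functions of $x$ with integer coefficients, which can be read from the diagram. Condition (4) of Theorem~\ref{thmSlice}, like the condition of Theorem~\ref{thmConc}, therefore depends only on $x$ mod~8 and can be checked in finitely many steps.

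To decide whether all the $\beta_M$ can vanish, choose one of the two linking numbers in each $D_4$ model and set it to zero. Set each Simon invariant to $1$ or $-1$. This gives finitely many linear systems, each of which can be tested for an integer solution.
\end{proof}

\section{Functions on paths}\label{secPaths}

Let $s\ne t$ be vertices of a graph $W$, and orient $s$--$t$ paths from $s$ to $t$. A function on these paths is \dfn{linear} if it is a combination of the $\eps_g$. Constants are linear, since every path leaves $s$ once. A function is \dfn{quadratic} if it is a combination of the $\eps_g$ and the $\eps_g\eps_ho_{gh}$, where $g\neq h$ and $o_{gh}=\pm1$ records which of the two edges comes first.

A \dfn{detour} replaces a segment of a path $P$ by a path that meets $P$ only at its ends. Any two $s$--$t$ paths $P$ and $P'$ are related by detours. Indeed, follow $P'$ from where it first leaves $P$ until it next meets $P$. This detour lengthens their common initial segment.

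A \dfn{square} from $s$ to $t$ consists of disjoint trees $X_0\ni s$, $X_1$, and $X_2\ni t$, two edges from $X_0$ to $X_1$, and two edges from $X_1$ to $X_2$. Its \dfn{beads} are the cycles $B_1$ and $B_2$ determined by these two pairs of edges. Choosing one edge from each pair gives four $s$--$t$ paths, and we identify the square with their alternating sum. Functions on paths are extended linearly to formal sums.

\begin{lemma}\label{lemPath}
If a function $\varphi$ from the $s$--$t$ paths to an abelian group vanishes on all squares, then it is linear.
\end{lemma}

\begin{proof}
We use induction on the number of edges. The claim is clear if every $s$--$t$ path is a single edge. Otherwise let $g=sx$, with $x\ne t$, be the first edge of such a path. Let $W_1$ consist of the edges between $s$ and $x$, together with the components of $W-s-x$ that miss $t$ and the edges that attach them.

Suppose $W_1$ has an edge other than $g$. A path that uses an edge of $W_1$ has the form $P_1P_2$, where $P_1$ is an $s$--$x$ path in $W_1$ and $P_2$ has no edge in $W_1$. A detour in $P_1$ and a detour in $P_2$ form a square. Hence $\varphi(P_1P_2)-\varphi(gP_2)$ is independent of $P_2$. By induction it is linear in $P_1$. Subtracting this linear function, we may assume $\varphi(P_1P_2)=\varphi(gP_2)$. By induction again, $\varphi$ is linear on the graph in which $W_1$ is replaced by $g$. Substituting the net flow from $s$ into $W_1$ for the flow along $g$ gives a formula valid on $W$.

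Now suppose $g$ is the only edge of $W_1$. By induction on $W/g$, we may assume that $\varphi$ vanishes on the paths that contain $g$ or miss $x$. Any other path is $P=P_1P_2$, where $P_1$ runs from $s$ to $x$ and has an interior vertex. There is a path $E$ in $W-s-x$ from the interior of $P_1$ to $P_2$ that meets $P$ only at its ends. Then $P\cup g\cup E$ is a square. One of its paths is $P$, two contain $g$, and the fourth misses $x$. So $\varphi(P)=0$.
\end{proof}

\section{A smallest counterexample}\label{secMin}

Suppose Proposition~\ref{propMain} fails. For the rest of the paper, $G$ is a counterexample with the fewest edges and no isolated vertices, and $F$ is a balanced function on $G$ that is not a tripod function. On every minor with fewer edges, $F$ restricts to a tripod function. By Lemma~\ref{lemMinor} we are free to subtract tripod functions from $F$.

The graph $G$ has only one block, since otherwise we could add up tripod functions for its blocks. Values on cycles with at most three edges can be corrected individually, so $G$ has at least four vertices. It has no vertex of degree two, since contracting an edge at such a vertex gives a bijection on cycles.

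\begin{lemma}\label{lemTwoSum}
The underlying simple graph of $G$ is 3-connected, and no three edges of $G$ are parallel.
\end{lemma}

\begin{proof}
Otherwise $G$ is the union of edge-disjoint subgraphs $G_1$ and $G_2$, each with at least three edges, that share just two vertices $s$ and $t$. Write $F(P_1,P_2)$ for the value on the union of $s$--$t$ paths $P_i\subset G_i$, and fix such paths $P_i^0$.

By Lemma~\ref{lemMinor}(1), $F$ agrees on $G_1\cup P_2^0$ with a tripod function whose points lie in $G_1$. Subtract it, and then do the same for $G_2\cup P_1^0$. The second tripod function has the same value on $(P_1,P_2^0)$ as on $(P_1^0,P_2^0)$, namely zero. So we may assume that $F$ vanishes on both $G_1\cup P_2^0$ and $G_2\cup P_1^0$.

If $P_2$ and $P_2'$ differ by a detour, then $G_1\cup P_2\cup P_2'$ contracts to $G_1$ with a digon added between $s$ and $t$. This minor has fewer edges than $G$, so $F$ is a tripod function on it. In $F(P_1,P_2)-F(P_1,P_2')$ the terms with no point on the digon cancel, and the others are quadratic in $P_1$. Hence $F(P_1,P_2)$ is quadratic in $P_1$ for each $P_2$. The same holds with the sides exchanged.

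Apply Lemma~\ref{lemPath} to the free abelian group on the $s$--$t$ paths of $G_1$ modulo squares. We obtain formal sums $U_g$ such that $P_1-\sum_g\eps_g(P_1)U_g$ is always a combination of squares. Choose $V_h$ for $G_2$ in the same way. A square in $G_1$ and a square in $G_2$ form a model of $D_4$, so $F$ vanishes on every pair of squares. Therefore
\begin{align*}
F(P_1,P_2)={}&\sum_g\eps_g(P_1)F(U_g,P_2)+\sum_h\eps_h(P_2)F(P_1,V_h)\\
&-\sum_{g,h}\eps_g(P_1)\eps_h(P_2)F(U_g,V_h).
\end{align*}
Each term is linear on one side and quadratic on the other. It is thus a combination of functions $\tau_{pqr}$ with points on both sides, and these vanish on the cycles of $G_1$ and of $G_2$. So $F$ is a tripod function, a contradiction.
\end{proof}

\begin{lemma}\label{lemDigons}
The graph $G$ has at most three digons, and some cycle of length at least three contains an edge of each.
\end{lemma}

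\begin{proof}
Let the digons be $\{g_i,g_i'\}$ for $1\le i\le k$. We may assume $k\geq1$. For a cycle $\gamma$ of length at least three and $S\subset\{1,\dots,k\}$, form $\gamma_S$ by replacing $g_i'$ with $g_i$ for all $i\in S$. If $S$ is nonempty, then $\gamma\mapsto F(\gamma_S)$ is given by a tripod function. To see this, write $F$ as a tripod function on $G-\{g_i':i\in S\}$, and replace each point on such a $g_i$ by the sum of that point and its copy on $g_i'$.

The sum $\sum_S(-1)^{|S|}F(\gamma_S)$ is zero if $\gamma$ misses some $g_i'$. If $\gamma$ contains them all and $k\ge4$, it is a sum of $D_4$ relations and is again zero. So if the lemma fails, $F$ agrees with a tripod function except on digons, and those values can be corrected.
\end{proof}

\begin{lemma}\label{lemEdge}
The graph $G$ has at least five vertices, and has an edge $e=st$, in no digon, such that the underlying simple graph of $G/e$ is 3-connected.
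\end{lemma}

\begin{proof}
Suppose $G$ has four vertices. By Lemma~\ref{lemDigons} each 4-cycle has an edge in no digon, and so is the only cycle through its other three edges. Then every function is a tripod function. Hence $G$ has $n\ge5$ vertices.

Call an edge $st$ of the underlying simple graph contractible if $G-s-t$ is 2-connected. This is equivalent to the 3-connectivity of the contraction. By \cite{aes} there are at least $n/2$ contractible edges, which is enough when $n\ge7$. If $n$ is 5 or 6, Tutte's wheel theorem~\cite{tu} shows that $G$ has a spanning wheel, $K_{3,3}$, or triangular prism. The rim edges of a wheel and all edges of $K_{3,3}$ are contractible, so there are at least four in these cases. In a prism with triangles $x_1x_2x_3$ and $y_1y_2y_3$, the three edges $x_iy_i$ are contractible. If all three are doubled, the cycle of Lemma~\ref{lemDigons} uses a fourth edge between the triangles, say $x_1y_2$. Then $x_2x_3$ is contractible and is not doubled.
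\end{proof}

\section{The cycles with chord $e$}\label{secChord}

Fix $e=st$ as in Lemma~\ref{lemEdge}, and let $H=G-s-t$, which is 2-connected. A \dfn{chord cycle} passes through $s$ and $t$ without using $e$. The other cycles of $G$ are the lifts of the cycles of $G/e$. After subtracting a tripod function, we may assume that \emph{$F$ vanishes except on chord cycles}. So in each relation $\alpha_M(F)=0$ we only need to list the chord cycles of $M$.

Let $E_s$ and $E_t$ be the sets of edges other than $e$ at $s$ and at $t$. For such an edge $a$, let $\bar a$ be its end in $H$. A chord cycle has \dfn{type} $(a,c;b,d)$ if it consists of edges $a,b\in E_s$ and $c,d\in E_t$ and disjoint paths in $H$, say $P$ from $\bar a$ to $\bar c$ and $Q$ from $\bar b$ to $\bar d$. It is \dfn{short} if $P$ or $Q$ is a single vertex, and \dfn{long} otherwise. We will first arrange that $F$ depends only on the type.

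Two standard facts will be used repeatedly. The first is the augmenting form of Menger's theorem~\cite{pe}. Given two families of disjoint $X$--$Y$ paths, the second larger than the first, there is a family whose ends in $Y$ are those of the first and one more from the second. The other fact is that deletion or contraction of any given edge of a nonseparable graph leaves a nonseparable graph~\cite{tu}.

\subsection{Long cycles}

\begin{lemma}\label{lemLong}
On long cycles $F$ depends only on the type. Its values on the types $(a,c;b,d)$ and $(a,d;b,c)$ are negatives of each other.
\end{lemma}

\begin{proof}
Fix $a,b,c,d$ and write $F(P,Q)$ for the value on a cycle. Suppose two disjoint paths in $H$ join $P$ to $Q$, meet $P\cup Q$ only at their ends, and have their ends in opposite orders on $P$ and on $Q$. With $e$ and the cycle they form a subdivision of $K_{3,3}$. It has two chord cycles, both of weight $1$. These are the given cycle and the one that crosses over along the two paths. So this \dfn{switch}, which exchanges $c$ and $d$, changes the sign of $F$.

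Next we show that $F(P,Q)=F(P',Q)$ when $P'$ is obtained from $P$ by a detour in $H-Q$. The graph $\Theta=P\cup P'$ consists of a tail from $\bar a$ to a vertex $u$, two arcs from $u$ to a vertex $u'$, and a tail from $u'$ to $\bar c$. A \dfn{rung} is a $Q$--$\Theta$ path in $H$, and its end on $\Theta$ is its \dfn{foot}. Since $Q$ has at least two vertices, there are two disjoint rungs.

Suppose that deleting an edge $g$ of one arc and an edge $g'$ of the other separates the feet of two disjoint rungs. What remains of $\Theta$ is a pair of trees $X\ni\bar a$ and $X'\ni\bar c$. Let the rungs from $X$ and $X'$ end on $Q$ at $q$ and $q'$. If $q$ precedes $q'$, we have a model of $D_4$ with trees
\[
X,\qquad X',\qquad d\cup Q[q',\bar d],\qquad b\cup Q[\bar b,q].
\]
Its four pairs of connections are $g$ and $g'$; $c$ and a rung; $e$ and $Q[q,q']$; and $a$ and a rung. Its only chord cycles of nonzero weight are $(P,Q)$ and $(P',Q)$, and their weights are opposite. If instead $q'$ precedes $q$, we have two models of $K_{3,3}$ on $s,t,X,X',q,q'$, one using $g$ and one using $g'$. They show that $F(P,Q)$ and $F(P',Q)$ are both the negative of the value on the chord cycle through the two rungs. In either case $F(P,Q)=F(P',Q)$.

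By the augmenting form of Menger's theorem, this argument applies if some foot is interior to an arc. It also applies if there are feet on both tails.

Now suppose some detour changes $F$. With $Q$ fixed, choose such a pair $P,P'$ so that the component $D$ of $H-V(\Theta)$ containing $Q$ is as large as possible. All feet lie on one tail, say the first. Let $m$ be the last of them, so that $m\ne\bar a$. Since $H-m$ is connected, there is a path $E$, internally disjoint from $\Theta$, from a vertex before $m$ to a vertex $z$ of $\Theta$ beyond $m$. It misses $D$, because $z$ is not a foot. We may assume $z\in P$. Let $P^*$ be the result of the detour along $E$. This detour skips the foot $m$, so $F(P,Q)=F(P^*,Q)$.

If $z$ is not on the first tail, then $P^*$ is also obtained from $P'$ by a detour that skips $m$, and $F(P',Q)=F(P^*,Q)$. If $z$ is on the first tail, then making the detour along $E$ in both $P$ and $P'$ preserves both values and adds $m$ to $D$. Either way we have a contradiction. So detours in $P$, and likewise in $Q$, do not change $F$.

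Finally, let $(P,Q)$ and $(P',Q')$ be distinct chord cycles through $a,b,c,d$, where $P,P'$ start at $\bar a$ and $Q,Q'$ start at $\bar b$. If $P'\neq P$, follow $P'$ from where it first leaves $P$ until it next meets $P\cup Q$. Do the same for $Q'$ if $Q'\ne Q$. If either segment returns to the path it left, it is a detour. Otherwise both segments exist, and each ends on the other path beyond the common initial part, so they give a switch. In both cases the move lengthens the common initial parts. Hence the two cycles are related by detours and switches.
\end{proof}

\subsection{Short cycles}

Suppose $b\in E_s$ and $d\in E_t$ have a common end $w$. For $a\in E_s$ and $c\in E_t$ with ends other than $w$, and a path $P$ from $\bar a$ to $\bar c$ in $H-w$, let $\varphi_{ac}(P)$ be the value of $F$ on the cycle formed by $a,P,c,d,b$. We call a tripod function \dfn{local} if it is supported on cycles that contain $b$, $d$, and an edge of $H$.

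\begin{lemma}\label{lemShortLin}
After a local function is subtracted from $F$, each $\varphi_{ac}$ with $\bar a\ne\bar c$ is linear.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemPath}, it is enough to get $\varphi_{ac}(\sigma)=0$ for each square $\sigma$ from $\bar a$ to $\bar c$ in $H-w$. Let $T$ be the triangle formed by $e,b,d$. Together $\sigma$, $a$, $c$, and $T$ form a necklace with beads $T,B_1,B_2$, on which $F$ has third difference $\pm\varphi_{ac}(\sigma)$.

By a \dfn{route} we mean a square from $w$ to $s$ or to $t$ that has the beads $B_1$ and $B_2$, in either order, has one edge at each of its two ends, and otherwise lies in $H-w$. A route and $T$ form a second necklace with the same beads. None of its eight cycles is a chord cycle. The two necklaces together use only one of the edges of $H$ at $w$, so they lie in a proper subgraph, on which $F$ is a tripod function. By Lemma~\ref{lemMinor}(3), if there is a route then $\varphi_{ac}(\sigma)=0$.

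Discard the parts of $\sigma$ that lie on none of its four paths. By moving vertices from $X_1$ into $X_0$ and $X_2$, we may assume that $X_1$ is the path $B_1\cap B_2$ if the beads meet, and is the path joining them if they do not. Consider paths in $H$ from $w$ to $\sigma$. If one ends in $X_0$, we get a route to $t$, and if one ends in $X_2$, a route to $s$. So assume they all end in $X_1$. Since $H$ is 2-connected, two of them share only $w$.

Suppose the beads meet. Cut $X_1$ in two between the ends of these two paths. The two halves, $w$, $X_0\cup a$, and $X_2\cup c$ are the trees of a model of $K_5$. Its chord cycles are those that use $b$ and $d$ but not $e$. They correspond to the four paths of $\sigma$, with alternating weights, so $\varphi_{ac}(\sigma)=0$.

Suppose the beads are disjoint and $B_1$ is not a digon. Let $X_1$ run from $m_1\in B_1$ to $m_2\in B_2$, and take a path $E$ from $w$ to $\sigma$ that ends at $m\ne m_1$. Let $v$ be the vertex of $G/e$ formed from $s$ and $t$, and put
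\[
Y=\{v\}\cup E\cup X_1[m,m_2]\cup X_2 .
\]
There are disjoint paths from $B_1$ to $Y$ ending at $v$ and $m$. Since $G/e$ is 3-connected, there are three disjoint $B_1$--$Y$ paths ending at $v$, $m$, and some $y$. We get a route in each case:
\begin{align*}
w\to y\to B_1\to m\to m_2\to B_2\to t &\qquad\text{if $y\in E$,}\\
w\to m\to B_1\to y\to m_2\to B_2\to t &\qquad\text{if $y\in X_1$,}\\
w\to m\to m_2\to B_2\to y\to B_1\to v &\qquad\text{if $y\in X_2$.}
\end{align*}
The same argument applies if $B_2$ is not a digon.

It remains to treat two disjoint digons. Choose edges $g_i\in B_i$. By a theorem of Lov\'asz~\cite[Problem~6.67]{lo}, three disjoint edges of a 3-connected graph lie on a cycle unless they form an edge cut. Apply this to $vw$, $g_1$, $g_2$ in the simple graph underlying $G/e$. A cycle through them gives a route. If they form a cut, then every cycle of $G$ through $b,g_1,g_2$ crosses the cut a fourth time, necessarily along an edge from $w$ to $t$. So $\tau_{bg_1g_2}$ is local unless $d$ is doubled. If $d$ is doubled then, by Lemma~\ref{lemDigons}, $b$ is not, and $\tau_{dg_1g_2}$ is local.

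Subtract a multiple of this local function to make $\varphi_{ac}(\sigma)=0$. By Lemma~\ref{lemMinor}(3), applied in the subgraph with no edge of $H$ at $w$, all squares with the beads $B_1,B_2$ now have value zero, for all $a$ and $c$. The values of squares on other pairs of digons are unchanged. So we can treat these pairs in turn. The earlier cases apply equally to the corrected $F$.
\end{proof}

\begin{lemma}\label{lemShort}
After a further local function is subtracted from $F$, each $\varphi_{ac}$ is constant.
\end{lemma}

\begin{proof}
Let $U$ be a block of the connected graph $H-w$ that contains a cycle. Each vertex $x$ of $H-w$ has a projection $\pi(x)\in U$, the vertex at which paths from $x$ first meet $U$. The fibers of $\pi$ are connected. Since $H$ is 2-connected, $w$ has neighbors with distinct projections $z_1$ and $z_2$.

If $\pi(\bar a)=\pi(\bar c)$, no path from $\bar a$ to $\bar c$ in $H-w$ uses an edge of $U$. Otherwise every cycle of $U$ is a difference of two such paths, and the linear function $\varphi_{ac}$ determines a homomorphism $h_{ac}\colon H_1(U)\to A$. We claim that all these homomorphisms are equal.

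The lemma follows from the claim. Write the common homomorphism as $\sum_g\lambda_g\eps_g$ over the edges of $U$. The local function $\pm\tau_{bdg}$ takes the value $\eps_g(P)$ on the cycle determined by $P$. So a local correction makes every $h_{ac}$ zero. After we do this for each block, each $\varphi_{ac}$ is constant.

To compare $h_{ac}$ with $h_{a'c'}$, we can pass through $h_{ac'}$ or $h_{a'c}$ whenever one of them is defined. By the symmetry of $s$ and $t$, this leaves two cases:
\begin{itemize}
\item[(I)] $c=c'$ and $a\ne a'$;
\item[(II)] $\pi(\bar a')=\pi(\bar c)$ and $\pi(\bar c')=\pi(\bar a)$.
\end{itemize}
Suppose $k=h_{ac}-h_{a'c'}$ is not zero. Delete and contract edges of $U$ for as long as the graph stays nonseparable, $k$ stays nonzero on its first homology, and none of the pairs
\[
\{\pi(\bar a),\pi(\bar c)\},\qquad\{\pi(\bar a'),\pi(\bar c')\},\qquad\{z_1,z_2\}
\]
is collapsed. Call the result $U^*$.

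Suppose $U^*$ is not a digon. Then at most one edge can be deleted from it leaving a nonseparable graph. For if $g$ and $g'$ both could, $k$ would vanish on all cycles that miss $g$, and on a cycle through $g$ that misses $g'$; these cycles generate $H_1(U^*)$. In particular, $U^*$ is simple. Every other edge can be contracted leaving a nonseparable graph, so it must join one of the three pairs. Thus $U^*$ has at most four edges and is a cycle. No edge of this cycle can be deleted, so $U^*$ is a triangle whose edges are the three pairs.

We now work in the minor of $G$ formed by $U^*$, the vertices $s,t,w$, the edges $e,a,a',b,c,c',d$, and edges $wz_1$ and $wz_2$.

Suppose $U^*$ is a digon $\{g,g'\}$, oriented from $u=\pi(\bar a)$ to $u'=\pi(\bar c)$. In case (I), contracting $d$ gives a $D_4$ with digons $\{a,a'\}$, $\{g,g'\}$, $\{c,u'w\}$, and $\{e,b\}$. Its relation involves four chord cycles, those through $b$ and $c$, and says that $k(g-g')=0$. In case (II) we have two copies of $K_5$, one through $g$ and one through $g'$. The chord cycles through $g$ are the two 5-cycles $agcdb$ and $a'gc'db$, which traverse $g$ in opposite directions. The difference of the two $K_5$ relations again gives $k(g-g')=0$.

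If $U^*$ is a triangle, we are in case (I). Its vertices are $x=\pi(\bar a)$, $y=\pi(\bar a')$, and $u=\pi(\bar c)$, and $w$ is adjacent to $x$ and $y$. Contracting $c$ gives a $K_5$ with six chord cycles. Two of them, $sxutwy$ and $syutwx$, have weight $1$ and cancel by Lemma~\ref{lemLong}. The other four give
\[
\varphi_{ac}(xyu)-\varphi_{ac}(xu)+\varphi_{a'c}(yxu)-\varphi_{a'c}(yu)=0,
\]
which says that $k$ vanishes on the triangle. In every case we have a contradiction, and the claim is proved.
\end{proof}

\subsection{Proof of Proposition~\ref{propMain}}

Apply Lemmas~\ref{lemShortLin} and~\ref{lemShort} to each pair $b,d$ with a common end. The corrections for one pair affect neither the long cycles nor the short cycles through another pair. So we may assume that $F$ depends only on the type of a chord cycle.

Let $\Gamma_s$ be the graph with vertex set $E_s$ in which $a$ and $b$ are adjacent when $\bar a\ne\bar b$. Define $\Gamma_t$ in the same way. For edges $ab$ of $\Gamma_s$ and $cd$ of $\Gamma_t$, Menger's theorem gives a chord cycle of type $(a,c;b,d)$ or $(a,d;b,c)$. Let $\Phi(ab,cd)$ be the value of $F$ on the first type, or of $-F$ on the second. If both types occur they are long, and the two definitions agree by Lemma~\ref{lemLong}. Thus $\Phi$ is a bilinear form on the chain groups $C_1(\Gamma_s)\times C_1(\Gamma_t)$, and it determines $F$.

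The function $\tau_{abc}$ is supported on chord cycles. Up to sign, its form is the product of the cochain dual to the edge $ab$ and the coboundary of the vertex $c$. The same holds for $\tau_{acd}$ with the two sides exchanged. Splitting each chain group by means of a spanning tree, we see that these products generate all the forms that vanish on $H_1(\Gamma_s)\times H_1(\Gamma_t)$. So it is enough to show that $\Phi(z,z')=0$ for induced cycles $z$ of $\Gamma_s$ and $z'$ of $\Gamma_t$.

Since $\Gamma_s$ is complete multipartite, $z$ is either a triangle, coming from three edges with distinct ends in $H$, or a 4-cycle, coming from two digons. Let $X\subset V(H)$ be the set of these three or two ends, and define $Y$ from $z'$ in the same way. Delete and contract edges of $H$ for as long as it stays nonseparable and no two vertices of $X$, or of $Y$, are identified. Here a single edge counts as nonseparable. In the result, each edge has both ends in $X$ or both ends in $Y$. Hence $X$ and $Y$ now share at least two vertices.

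If they share three, the result is a triangle, and together with $s$ and $t$ it gives a model of $K_5$. Suppose they share exactly two, $p$ and $q$. If $X=\{p,q\}$, the two digons at $s$ form a square from $p$ to $q$. If $X$ has a third vertex $x$, then $x$ is adjacent to $p$ and $q$, and we get a square from $p$ to $q$ whose middle tree is the edge $sx$. The same holds at $t$, and the two squares form a model of $D_4$.

In each case the relation of the model involves exactly one chord cycle for each pair consisting of an edge of $z$ and an edge of $z'$. It therefore reads $\Phi(\xi)=0$, where $\xi\in C_1(z)\otimes C_1(z')$ has all coefficients $\pm1$. The integer functions $\tau_{abc}$ and $\tau_{acd}$ satisfy the same relation, by Lemma~\ref{lemMinor}(2). This says that $(1\otimes\partial)\xi=0$ and $(\partial\otimes1)\xi=0$. Hence $\xi=\pm z\otimes z'$, and $\Phi(z,z')=0$.

So $F$ is a tripod function, contrary to its choice. This proves Proposition~\ref{propMain}. \qed

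\begin{thebibliography}{99}

\bibitem{aes} K.~Ando, H.~Enomoto, and A.~Saito, \emph{Contractible edges in 3-connected graphs}, J. Combin. Theory Ser. B \textbf{42} (1987), 87--93.

\bibitem{ct} J.~Conant and P.~Teichner, \emph{Grope cobordism and Feynman diagrams}, Math. Ann. \textbf{328} (2004), 135--171.

\bibitem{cg} J.~H.~Conway and C.~McA.~Gordon, \emph{Knots and links in spatial graphs}, J. Graph Theory \textbf{7} (1983), 445--453.

\bibitem{f} J.~Foisy, \emph{Intrinsically knotted graphs}, J. Graph Theory \textbf{39} (2002), 178--187.

\bibitem{gmn} N.~Goldberg, T.~W.~Mattman, and R.~Naimi, \emph{Many, many more intrinsically knotted graphs}, Algebr. Geom. Topol. \textbf{14} (2014), 1801--1823.

\bibitem{go} M.~N.~Goussarov, \emph{Variations of knotted graphs. The geometric technique of $n$-equivalence}, St. Petersburg Math. J. \textbf{12} (2001), 569--604.

\bibitem{ha} K.~Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.

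\bibitem{hn} H.~Hashimoto and R.~Nikkuni, \emph{Conway--Gordon type theorem for the complete four-partite graph $K_{3,3,1,1}$}, arXiv:1211.4131.

\bibitem{ki} S.~Kinoshita, \emph{On $\theta_n$-curves in $\mathbb R^3$ and their constituent knots}, in Topology and Computer Science, Kinokuniya, Tokyo, 1987, 211--216.

\bibitem{lo} L.~Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, Amsterdam, 1979.

\bibitem{mp} T.~W.~Mattman and A.~Pavelescu, \emph{Three thousand obstructions to knotless embedding}, arXiv:2607.01414.

\bibitem{mn} J.~Miller and R.~Naimi, \emph{An algorithm for detecting intrinsically knotted graphs}, Exp. Math. \textbf{23} (2014), 6--12.

\bibitem{mni} H.~Morishita and R.~Nikkuni, \emph{Generalizations of the Conway--Gordon theorems and intrinsic knotting on complete graphs}, arXiv:1807.02805.

\bibitem{mt} T.~Motohashi and K.~Taniyama, \emph{Delta unknotting operation and vertex homotopy of graphs in $\mathbb R^3$}, in KNOTS '96 (Tokyo), World Scientific, 1997, 185--200.

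\bibitem{na} R.~Naimi, \emph{A brief survey on intrinsically knotted and linked graphs}, arXiv:2006.07342.

\bibitem{ng} K.~Y.~Ng, \emph{Groups of ribbon knots}, Topology \textbf{37} (1998), 441--458; arXiv:q-alg/9502017.

\bibitem{ni} R.~Nikkuni, \emph{A refinement of the Conway--Gordon theorems}, Topology Appl. \textbf{156} (2009), 2782--2794.

\bibitem{nt} R.~Nikkuni and K.~Taniyama, \emph{$\triangle Y$-exchanges and the Conway--Gordon theorems}, arXiv:1104.0828.

\bibitem{nth} S.~Norine, R.~Thomas, and H.~van der Holst, \emph{On 2-cycles of graphs}, arXiv:1711.04232.

\bibitem{pe} H.~Perfect, \emph{Applications of Menger's graph theorem}, J. Math. Anal. Appl. \textbf{22} (1968), 96--111.

\bibitem{rs} N.~Robertson and P.~D.~Seymour, \emph{Graph minors. XX. Wagner's conjecture}, J. Combin. Theory Ser. B \textbf{92} (2004), 325--357.

\bibitem{st} R.~Shinjo and K.~Taniyama, \emph{Homology classification of spatial graphs by linking numbers and Simon invariants}, Topology Appl. \textbf{134} (2003), 53--67.

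\bibitem{ty} K.~Taniyama and A.~Yasuhara, \emph{Realization of knots and links in a spatial graph}, Topology Appl. \textbf{112} (2001), 87--109.

\bibitem{th} C.~Thomassen, \emph{Kuratowski's theorem}, J. Graph Theory \textbf{5} (1981), 225--241.

\bibitem{tu} W.~T.~Tutte, \emph{Connectivity in matroids}, Canad. J. Math. \textbf{18} (1966), 1301--1324.

\end{thebibliography}

\end{document}
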